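\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}

\title{Dense $C_{2\ell}$-free subgraphs of $C_{2k}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given integers $2\leq\ell<k$, a conjecture of Verstra\"ete asserts that every $C_{2k}$-free bipartite graph has a $C_{2\ell}$-free subgraph containing a constant proportion of its edges. K\"uhn and Osthus verified it for infinitely many pairs $(\ell,k)$, while Conlon, Mulrenin, and Pohoata recently refuted it for the pair $(4,5)$.

We decide the conjecture for every pair: it holds if and only if $\ell-1$ divides $k-1$. In particular, it already fails for $C_6$ and $C_8$, and it fails for $C_{4s}$ and $C_{4s+2}$ for every $s\geq2$, as Conlon, Mulrenin, and Pohoata predicted.

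The main task is to construct a graph whose dense subgraphs all contain $C_{2\ell}$, although each of its short cycles has length $2$ modulo $2\ell-2$. We pack copies of a random block, using an iterated form of Liu's uniform lift of Wenger graphs to control how the copies meet. As an application, we determine when $C_{2k}$-free graphs have dense subgraphs of prescribed girth.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
For a family $\mathcal F$ of graphs, let $\ex(n,\mathcal F)$ be the largest size of an $n$-vertex graph containing no member of $\mathcal F$. By the theorem of Bondy and Simonovits~\cite{BS74}, $\ex(n,C_{2k})=O(n^{1+1/k})$. A long-standing question, which is a case of the compactness problem of Erd\H{o}s and Simonovits~\cite{ES82}, asks whether excluding the shorter cycles as well costs only a constant factor, that is, whether
\begin{equation}
\label{eq:compactness}
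\ex(n,C_{2k})=O\bigl(\ex(n,\{C_3,C_4,\dots,C_{2k}\})\bigr).
\end{equation}
A natural approach to~\eqref{eq:compactness} is to remove the short cycles from a given $C_{2k}$-free graph while keeping many edges. Gy\H{o}ri~\cite{G97} showed that every $C_6$-free bipartite graph has a $C_4$-free subgraph with at least half of its edges. K\"uhn and Osthus~\cite{KO05} extended this to $C_{2k}$-free bipartite graphs, with the proportion $1/(k-1)$. They also recorded a conjecture of Verstra\"ete (see also~\cite[Conjecture~VIII]{V16}), which states that the following holds for all $2\leq\ell<k$.
\begin{enumerate}[$(\ast)$]
\item[$(\ast)$] \emph{There is a constant $c>0$ such that every $C_{2k}$-free bipartite graph $G$ has a $C_{2\ell}$-free subgraph with at least $c\,e(G)$ edges.}
\end{enumerate}
For each $\ell$, K\"uhn and Osthus verified $(\ast)$ for infinitely many $k$.

Recently, Conlon, Mulrenin, and Pohoata~\cite{CMP26} showed that $(\ast)$ is false for $(\ell,k)=(4,5)$. They gave two counterexamples: the dense $C_{10}$-free subgraph of the hypercube found by Grebennikov and Marciano~\cite{GM25}, and the $C_{10}$-free graph of Wenger~\cite{W91}. To our knowledge, this is the only pair for which $(\ast)$ was known to fail. They conjectured that it fails for the cycles $C_{4s}$ and $C_{4s+2}$ whenever $s\geq2$. They further suggested that, for each positive $t\equiv2\pmod4$, it should fail for $C_{4s}$ and $C_{4s+t}$ once $s$ is large.

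Our main result settles $(\ast)$ for all pairs.

\begin{theorem}
\label{thm:main}
Let $2\leq\ell<k$ be integers. Then $(\ast)$ holds if and only if $\ell-1$ divides $k-1$.
\end{theorem}

For the cycles $C_{4s}$ and $C_{4s+t}$, with $t>0$ even, Theorem~\ref{thm:main} says that $(\ast)$ fails exactly when $4s-2$ does not divide $t$. Both predictions therefore hold, and the congruence condition on $t$ is not needed. The smallest failing pair is $(\ell,k)=(3,4)$.

The divisibility condition has a simple source. Gluing copies of $C_{2\ell}$ along single edges produces cycles of lengths $2\ell,4\ell-2,6\ell-4,\dots$, and these cannot be avoided in a graph that has no dense $C_{2\ell}$-free subgraph. This gives the ``if'' part of Theorem~\ref{thm:main}, which we regard as essentially due to K\"uhn and Osthus. The new content is that all other lengths can be avoided, and indeed any finite number of them at once.

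\begin{theorem}
\label{thm:construction}
Let $\ell\geq2$ and $L\geq3$ be integers and let $0<\eps<1$. There is a bipartite graph $G$ with at least one edge such that
\begin{enumerate}[\rm(i)]
\item every cycle in $G$ of length at most $L$ has length congruent to $2$ modulo $2\ell-2$;
\item every subgraph of $G$ with at least $\eps\,e(G)$ edges contains a copy of $C_{2\ell}$.
\end{enumerate}
\end{theorem}

For edge-colourings, graphs with a similarly tree-like local structure are provided by the girth Ramsey theorem of Reiher and R\"odl~\cite{RR23}. Property~(ii) is a density statement, which does not follow from the corresponding colouring statement, and our proof is different.

We begin with a block $B$ of large girth and a sparse family $\cP$ of paths of length $\ell$ in $B$, such that every dense subgraph of $B$ contains a member of $\cP$. We then glue many copies of $B$ together so that each copy of each path shares its two ends with many other copies of that path. Property~(ii) follows by the pigeonhole principle. The difficulty is to carry out the gluing in a finite graph without creating further short cycles.

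For this we adapt an idea from Liu's work~\cite{L26} on suspensions of even cycles. This is the uniform lift of Wenger graphs, a member of the family of hypergraphs of Lazebnik and Mubayi~\cite{LM02}. There, each vertex carries auxiliary coordinates, and a tuple is an edge when these sum to a prescribed function of the main coordinates. If some vertices are fixed, their contribution is absorbed by a change of coordinates on the others. Liu uses this to show that all non-empty link graphs are Wenger graphs, up to isolated vertices. We replace the prescribed polynomial by a universal function and iterate, which eliminates all short closed walks, including those that do not lie in a link.

Some other ingredients are also adapted from earlier work. For graphs, our lift is a form of the mod $2$ homology cover, whose effect on girth is classical; see~\cite{EJ11} for the girth of voltage lifts. The use of one cover for each tree in Section~\ref{sec:packing} is modelled on the residual finiteness of graph products of groups~\cite{HW99}, and is related to Otto's acyclic hypergraph covers~\cite{O12}. The family $\cP$ is obtained by random sparsification, in the manner of Erd\H{o}s and Hajnal~\cite{EH66}. None of these results is needed in the proofs below.

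Section~\ref{sec:lifts} develops the lift. Theorem~\ref{thm:construction} is proved in Section~\ref{sec:construction} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:applications} contains applications to subgraphs of large girth and gives counterexamples of polynomial average degree.

\section{Uniform lifts of large girth}
\label{sec:lifts}
All graphs are finite and simple, and forests have infinite girth. A closed walk of positive length is \emph{reduced} if no two cyclically consecutive steps use the same edge. The edges of a reduced closed walk form a graph of minimum degree at least two, so they contain a cycle.

Let $I$ be a non-empty finite set and let $W\subseteq\prod_{i\in I}X_i$ be non-empty, where each $X_i$ is finite. Thus $W$ is the edge set of an $|I|$-partite hypergraph. We call its members \emph{points}. An \emph{$i$-line} is a maximal set of points of $W$ that agree in all coordinates other than $i$. Lines belonging to different indices $i$ are regarded as different. Let $\cI(W)$ be the bipartite incidence graph of points and lines, and let $g(W)$ be its girth.

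\begin{definition}
Let $Y=\mathbb F_2^W$, with standard basis $(\mathbf 1_w)_{w\in W}$. The \emph{lift} $\widehat W\subseteq\prod_{i\in I}(X_i\times Y)$ consists of all tuples $((w_i,y_i))_{i\in I}$ such that $w=(w_i)_{i\in I}\in W$ and
\begin{equation}
\label{eq:lift}
\sum_{i\in I}y_i=\mathbf 1_w.
\end{equation}
\end{definition}

The hypergraphs of~\cite{L26} are defined by equations of the form~\eqref{eq:lift}, with the polynomials $\sum_{i<j}w_iw_j^{d-1}$ on the right-hand side.

\begin{lemma}
\label{lem:lift}
The projection $\widehat W\to W$ maps each $i$-line of $\widehat W$ bijectively onto an $i$-line of $W$. Moreover, $g(\widehat W)\geq2g(W)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Fix an $i$-line of $\widehat W$, that is, fix $(w_j,y_j)$ for all $j\neq i$. After the change of coordinates $y_i'=y_i+\sum_{j\neq i}y_j$, equation~\eqref{eq:lift} reads $y_i'=\mathbf 1_w$. Hence each point $w$ of the corresponding $i$-line of $W$ has exactly one preimage on our line.

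It follows that a cycle $C$ in $\cI(\widehat W)$ projects to a reduced closed walk of the same length in $\cI(W)$. Fix $i\in I$ and follow the coordinate $y_i$ around $C$. It changes only when $C$ passes through an $i$-line. If the points before and after this line project to $w$ and $w'$, then the change is $\mathbf 1_w+\mathbf 1_{w'}$. The total change is zero. Its coefficient at $\mathbf 1_w$ is the parity of the number of times the projected walk uses the edge between $w$ and its $i$-line.

Thus the projected walk uses every edge an even number of times. Its edges contain a cycle, and each edge of that cycle is used at least twice. Therefore $C$ has length at least $2g(W)$.
\end{proof}

A \emph{cover} of a graph $T$ is a graph $T'$ with a surjective homomorphism $T'\to T$ that is bijective on the neighbourhood of every vertex.

\begin{corollary}
\label{cor:lift}
Let $g$ be a positive integer.
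\begin{enumerate}[\rm(a)]
\item For every non-empty finite set $I$ and every $m\geq2$, there is a set $W$ as above with $g(W)>g$ in which every line has exactly $m$ points.
\item Every bipartite graph without isolated vertices has a bipartite cover of girth greater than $g$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
For~(a), lift $[m]^I$ repeatedly. For~(b), view the edge set of the graph as a set $W\subseteq X_1\times X_2$, so that $\cI(W)$ is its $1$-subdivision. In $\widehat W$, the neighbours of $(x_1,y)$ are the vertices $(x_2,y+\mathbf 1_{(x_1,x_2)})$ with $(x_1,x_2)\in W$, and symmetrically for the other class. Hence $\widehat W$ is a cover, and we may again lift repeatedly.
\end{proof}

\section{Graphs with few short cycle lengths}
\label{sec:construction}
Throughout this section, $\ell$, $L$, and $\eps$ are fixed as in Theorem~\ref{thm:construction}. We construct the block in Section~\ref{sec:block} and the packing in Section~\ref{sec:packing}. In Section~\ref{sec:cycles} we show that short induced cycles do not leave a block, and in Section~\ref{sec:proof_construction} we deduce the theorem.

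\subsection{The block}
\label{sec:block}
Call a non-empty family of paths \emph{tangled} if each member has at least two edges that also belong to other members.

\begin{lemma}
\label{lem:block}
There are a bipartite graph $B$ of girth greater than $2L\ell$ and a non-empty family $\cP$ of paths of length $\ell$ in $B$ such that
\begin{enumerate}[\rm(P1)]
\item every subgraph of $B$ with at least $\frac\eps2e(B)$ edges contains a member of $\cP$;
\item no subfamily of $\cP$ with at most $2L$ members is tangled.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Put $\eta=\eps/2$ and $\beta=(\eta/2)(\eta/8)^{\ell-1}$, and let $d$ be sufficiently large in terms of $\ell$, $L$, and $\eps$. By Corollary~\ref{cor:lift}(b), applied to $K_{d,d}$, there is a $d$-regular bipartite graph $B$ of girth greater than $2L\ell$. Let $M=e(B)$, so that $B$ has $2M/d$ vertices. Select each path of length $\ell$ in $B$ independently with probability
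\[p=\frac{16}{\beta d^{\ell-1}}.\]

Let $H\subseteq B$ have at least $\eta M$ edges. Repeatedly deleting vertices of degree less than $\eta d/4$ leaves at least $\eta M/2$ edges. Since non-backtracking walks of length $\ell$ in $B$ are paths, $H$ contains at least
\[\frac{\eta M}{2}\left(\frac{\eta d}{4}-1\right)^{\ell-1}\geq\beta Md^{\ell-1}\]
paths of length $\ell$. The expected number of selected paths in $H$ is thus at least $16M$. By Chernoff's bound, the probability that there are at most $8M$ of them is at most $e^{-2M}$. As $2^Me^{-2M}<1/2$, with probability greater than $1/2$ every such $H$ contains more than $8M$ selected paths.

Next consider a tangled family of $s\leq2L$ paths of length $\ell$ whose union is connected. Distribute a unit weight from each edge of the union equally among the paths containing it. Each path receives at most $(\ell-2)+2\cdot\frac12=\ell-1$, so the union has at most $s(\ell-1)$ edges. The number of connected subgraphs of $B$ with $t$ edges is at most $M(2td)^{t-1}$, and each of them contains at most $2^{ts}$ families of $s$ paths. Hence the expected number of such families that are entirely selected is
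\[\sum_{s\leq2L}O\bigl(Md^{s(\ell-1)-1}p^s\bigr)=O(M/d)<M,\]
where the implied constants do not depend on $d$. By Markov's inequality, with probability greater than $1/2$ there are fewer than $2M$ of them.

Fix an outcome in which both events hold, delete one path from each of these families, and let $\cP$ consist of the remaining selected paths. Then (P1) holds, and in particular $\cP\neq\emptyset$. Every tangled family has a tangled subfamily with connected union, so (P2) holds as well.
\end{proof}

Fix such $B$ and $\cP$, and write $V=V(B)$. For $P\in\cP$, let $\lambda_P$ be the pair of ends of $P$, and put
\[\Lambda=\{\lambda_P:\,P\in\cP\}.\]
By the girth of $B$, the pairs $\lambda_P$ are distinct and none of them is an edge of $B$. Let $B^+$ be the graph on $V$ with edge set $E(B)\cup\Lambda$. We call the cycles $P+\lambda_P$ the \emph{faces} of $B^+$.

\begin{lemma}
\label{lem:faces}
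The graph $(V,\Lambda)$ has no cycle of length at most $2L$. Every induced cycle of $B^+$ of length at most $2L$ is a face.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:faces}]
Let $C$ be a cycle in $B^+$ of length at most $2L$, and let $\cQ=\{P\in\cP:\,\lambda_P\in E(C)\}$. Replacing each $\lambda_P$ on $C$ by $P$ gives a closed walk in $B$ that is shorter than the girth of $B$. This walk uses every edge an even number of times, since otherwise the edges used an odd number of times would contain a cycle. Hence $\cQ\neq\emptyset$, and an edge of $B$ lies on $C$ exactly when it belongs to an odd number of members of $\cQ$.

By (P2), some $P\in\cQ$ has at most one edge in other members of $\cQ$. Thus $C$ contains $\lambda_P$ and at least $\ell-1\geq1$ edges of $P$, which proves the first assertion. Moreover, $C$ contains all edges of the face $P+\lambda_P$ except at most one, and hence all of its vertices. If $C$ is induced, then it contains the whole face and is equal to it.
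\end{proof}

\subsection{The block-packing construction}
\label{sec:packing}
Fix an integer $m>2|\cP|/\eps$. By Corollary~\ref{cor:lift}(a), choose $W\subseteq\prod_{\lambda\in\Lambda}X_\lambda$ such that every line has exactly $m$ points and
\begin{equation}
\label{eq:girth_W}
g(W)>2L.
\end{equation}
Each copy of $B$ will lie over a point $w\in W$, and its vertex corresponding to $v\in V$ will record the coordinates $w_\lambda$ with $v\notin\lambda$. This allows copies over a common $\lambda$-line to share the two vertices of $\lambda$. To prevent unwanted identifications, the vertices will record some further data.

Let $F$ be any tree with vertex set $V$; its edges need not belong to $B^+$. For $w\in W$ and $v\in V$, put
\[\pi^F_w(v)=\bigl(v,\,(w_\lambda)_{\lambda\in\Lambda\cap E(F),\ v\notin\lambda}\bigr).\]
Let $T_F^0$ be the union of the trees $\pi_w^F(F)$ over all $w\in W$. The first coordinate is a homomorphism from $T_F^0$ to $F$, so $T_F^0$ is bipartite. By Corollary~\ref{cor:lift}(b), fix a cover $T_F\to T_F^0$ of girth greater than $L|V|$.

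A \emph{lift} of $\pi_w^F$ is a homomorphism $F\to T_F$ whose composition with the covering map is $\pi_w^F$. Since $F$ is a tree, for each $v\in V$ and each vertex $x$ of $T_F$ over $\pi_w^F(v)$, exactly one lift sends $v$ to $x$.

\begin{definition}
A \emph{frame} $\omega$ consists of a point $w\in W$ together with a lift $\varphi_\omega^F$ of $\pi_w^F$ for every tree $F$ on $V$. Its \emph{vertex of type $v$} is
\[\omega(v)=\bigl(v,\ (w_\lambda)_{\lambda\in\Lambda,\ v\notin\lambda},\ (\varphi_\omega^F(v))_F\bigr).\]
For a graph $H$ on a subset of $V$, let $\omega(H)$ be its image under the injection $v\mapsto\omega(v)$. Define
\[G=\bigcup_\omega\omega(B)\qquad\text{and}\qquad G^+=\bigcup_\omega\omega(B^+),\]
where the unions run over all frames.
\end{definition}

There are finitely many frames, and at least one. The type of an edge is the pair of types of its ends. Taking types is a homomorphism from $G$ to $B$, so $G$ is bipartite. We first describe how frames meet.

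\begin{lemma}
\label{lem:frames}
Let $\omega$ be a frame with point $w$.
\begin{enumerate}[\rm(a)]
\item No other frame with point $w$ shares a vertex with $\omega$.
\item Let $\lambda=uv\in\Lambda$ and let $w'$ lie on the $\lambda$-line through $w$. Then some frame $\omega'$ with point $w'$ satisfies $\omega'(u)=\omega(u)$ and $\omega'(v)=\omega(v)$.
\item Suppose that a frame $\omega'\neq\omega$ shares with $\omega$ its vertices of two distinct types $u$ and $v$. Then $uv\in\Lambda$, the points of $\omega$ and $\omega'$ differ exactly in the coordinate $uv$, and the frames share no third vertex.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
Part~(a) holds because a lift of $\pi_w^F$ is determined by its value at one vertex.

For~(b), note that $\pi_{w'}^F$ and $\pi_w^F$ agree at $u$ and at $v$ for every $F$. Let $\varphi_{\omega'}^F$ be the lift of $\pi_{w'}^F$ that agrees with $\varphi_\omega^F$ at $u$. We claim that the two lifts also agree at $v$. If $\lambda\notin E(F)$, then $\pi_{w'}^F=\pi_w^F$, so the lifts are equal. If $\lambda\in E(F)$, then both lifts send $v$ to the unique neighbour of $\varphi_\omega^F(u)$ lying over $\pi_w^F(v)$. Since $w$ and $w'$ agree outside $\lambda$, the frame $\omega'$ is as required.

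In~(c), the two points agree in every coordinate that omits $u$ or omits $v$, that is, in every coordinate other than $uv$. They are distinct by~(a). Hence $uv\in\Lambda$ and they differ in this coordinate, which is recorded by the vertices of all types other than $u$ and $v$.
\end{proof}

\subsection{Short cycles in the packing}
\label{sec:cycles}
The covers $T_F$ enter the argument through the next lemma.

\begin{lemma}
\label{lem:forest}
Let $F$ be a tree on $V$. Let $\Omega$ be a set of at most $L$ frames whose points agree in all coordinates in $\Lambda\setminus E(F)$. Then $T=\bigcup_{\omega\in\Omega}\omega(F)$ is a forest.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
The map $\omega(v)\mapsto\varphi_\omega^F(v)$ is a well-defined homomorphism $T\to T_F$. We claim that it is injective on the neighbourhood of each vertex. Since the image of a vertex determines its type, it suffices to consider $uv\in E(F)$ and $\omega,\omega'\in\Omega$ with
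\[\omega(u)=\omega'(u)\qquad\text{and}\qquad\varphi_\omega^F(v)=\varphi_{\omega'}^F(v),\]
and to show that $\omega(v)=\omega'(v)$.

Let $w$ and $w'$ be the points of these frames. By the first equality, they agree in all coordinates omitting $u$. The second gives $\pi_w^F(v)=\pi_{w'}^F(v)$, so they agree in all coordinates in $\Lambda\cap E(F)$ omitting $v$. By assumption, they also agree outside $E(F)$. Thus they can differ only in the coordinate $uv$. If $w=w'$, then $\omega=\omega'$ by Lemma~\ref{lem:frames}(a). Otherwise, Lemma~\ref{lem:frames}(b) gives a frame with point $w'$ containing both $\omega(u)$ and $\omega(v)$, and this frame is $\omega'$ by Lemma~\ref{lem:frames}(a). The claim follows.

A cycle in $T$ would therefore map to a reduced closed walk in $T_F$ of length at most $|V(T)|\leq L|V|$. This contradicts the girth of $T_F$.
\end{proof}

We now come to the key lemma.

\begin{lemma}
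\label{lem:induced}
Every induced cycle of $G^+$ of length at most $L$ is contained in $\omega(B^+)$ for some frame $\omega$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:induced}]
Let $C$ be such a cycle. Let $\Omega$ be a smallest set of frames such that the graphs $\omega(B^+)$, $\omega\in\Omega$, cover $E(C)$, and suppose that $|\Omega|\geq2$. Partition $E(C)$ into sets $E_\omega\subseteq E(\omega(B^+))$, $\omega\in\Omega$. By minimality, each $E_\omega$ is non-empty. Thus $|\Omega|\leq L$, and each $E_\omega$ is a non-empty union of vertex-disjoint paths.

Let $S\subseteq V$ be the set of types of the vertices of $C$, and let $\Lambda_S$ consist of the pairs in $\Lambda$ that meet $S$. A cycle in $\Lambda_S$ would have length at most $2|S|\leq2L$. Hence $\Lambda_S$ is a forest by Lemma~\ref{lem:faces}, and we may extend it to a tree $F$ on $V$. If two frames share a vertex of $C$, then their points agree outside $\Lambda_S$. Going around $C$, we see that the points of all frames in $\Omega$ agree outside $\Lambda_S$. By Lemma~\ref{lem:forest}, the graph $T=\bigcup_{\omega\in\Omega}\omega(F)$ is a forest.

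For each edge of $E_\omega$, take the path in the tree $\omega(F)$ joining its ends. Let $J_\omega\subseteq E(T)$ be the sum of these paths modulo $2$. Then
\begin{equation}
\label{eq:odd}
J_\omega\text{ and }E_\omega\text{ have the same vertices of odd degree.}
\end{equation}
In particular, $J_\omega\neq\emptyset$. Since all degrees in $C$ are even, the sum of all the sets $J_\omega$ modulo $2$ has no vertex of odd degree. It lies in the forest $T$, so it is empty. Consequently, every edge of $J=\bigcup_\omega J_\omega$ belongs to at least two of the sets $J_\omega$.

Suppose that $|J_\omega|\geq2$ for every $\omega\in\Omega$. Then the incidence graph between $\Omega$ and $J$ has minimum degree at least two, so it contains a cycle
\[\omega_1,f_1,\omega_2,f_2,\dots,\omega_s,f_s\qquad\text{with }2\leq s\leq L.\]
Here indices are taken modulo $s$. The distinct frames $\omega_i$ and $\omega_{i+1}$ share both ends of $f_i$. By Lemma~\ref{lem:frames}(c), the type $\lambda_i$ of $f_i$ belongs to $\Lambda$, and the points of these two frames are distinct points of one $\lambda_i$-line. Moreover, $\lambda_{i-1}\neq\lambda_i$, because $f_{i-1}$ and $f_i$ are distinct edges of $\omega_i(F)$. These points and lines form a reduced closed walk of length $2s\leq2L$ in $\cI(W)$, contradicting~\eqref{eq:girth_W}.

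Hence $J_\omega=\{f\}$ for some $\omega\in\Omega$ and some edge $f$. This edge also belongs to $J_{\omega'}$ for some $\omega'\in\Omega\setminus\{\omega\}$. By Lemma~\ref{lem:frames}(c), its type lies in $\Lambda$, so $f$ is an edge of both $\omega(B^+)$ and $\omega'(B^+)$. By~\eqref{eq:odd}, the set $E_\omega$ is a single path joining the ends of $f$. As $C$ is induced in $G^+$, we have $f\in E(C)$. Therefore either $E_\omega=\{f\}$ or $E(C)=E_\omega\cup\{f\}$. In the first case $\omega$ can be removed from $\Omega$, and in the second case $C\subseteq\omega(B^+)$. Both contradict the choice of $\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}
\label{sec:proof_construction}
We show that the graph $G$ of Section~\ref{sec:packing} has both properties.

For~(i), give an edge of $G^+$ weight $1$ if its type lies in $E(B)$, and weight $\ell$ if its type lies in $\Lambda$. We claim that every cycle $C$ in $G^+$ with at most $L$ edges has total weight
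\begin{equation}
\label{eq:weight}
\mathrm{wt}(C)\equiv2\pmod{2\ell-2}.
\end{equation}
We use induction on the number of edges. If $C$ is induced, then by Lemma~\ref{lem:induced} it is an induced cycle of some $\omega(B^+)$. By Lemma~\ref{lem:faces} it is the image of a face, so its weight is $2\ell$. Otherwise, a chord $f$ splits $C$ into two cycles $C_1$ and $C_2$ with fewer edges. For both possible weights of $f$ we have $2\,\mathrm{wt}(f)\equiv2\pmod{2\ell-2}$, and so
\[\mathrm{wt}(C)=\mathrm{wt}(C_1)+\mathrm{wt}(C_2)-2\,\mathrm{wt}(f)\equiv2\pmod{2\ell-2}.\]
This proves~\eqref{eq:weight}. All edges of $G$ have weight $1$, and~(i) follows.

For~(ii), let $N$ be the number of frames, and let $H\subseteq G$ have at least $\eps\,e(G)$ edges. By Lemma~\ref{lem:frames}(c), the graphs $\omega(B)$ partition $E(G)$. Hence $H$ contains at least $\frac\eps2e(B)$ edges of $\omega(B)$ for at least $\eps N/2$ frames $\omega$. By (P1) and averaging, there is a path $P\in\cP$ such that $\omega(P)\subseteq H$ for at least
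\[\frac{\eps N}{2|\cP|}>\frac Nm\]
frames $\omega$.

Let $\lambda_P=uv$, and classify the frames according to the pair $(\omega(u),\omega(v))$. By Lemma~\ref{lem:frames}, each class contains exactly one frame over each point of some $\lambda_P$-line, and no others. There are thus $N/m$ classes. So some class contains two distinct frames $\omega$ and $\omega'$ with $\omega(P),\omega'(P)\subseteq H$. These two paths have the same ends and, by Lemma~\ref{lem:frames}(c), no other common vertex. Together they form a copy of $C_{2\ell}$ in $H$.\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}
Suppose first that $\ell-1$ does not divide $k-1$, so that $2k\not\equiv2\pmod{2\ell-2}$. For every $0<\eps<1$, Theorem~\ref{thm:construction} with $L=2k$ gives a $C_{2k}$-free bipartite graph $G$ whose $C_{2\ell}$-free subgraphs all have fewer than $\eps\,e(G)$ edges. Thus $(\ast)$ fails.

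Now suppose that $\ell-1$ divides $k-1$, and let $G$ be $C_{2k}$-free. We claim that every subgraph $G'\subseteq G$ with at least one edge has an edge $e$ and a set $Z$ of at most $2k$ vertices, disjoint from $e$, such that every copy of $C_{2\ell}$ in $G'$ through $e$ meets $Z$.

Suppose not. Taking $Z=\emptyset$, we find a copy of $C_{2\ell}$ in $G'$. Given any cycle $C$ in $G'$ of length less than $2k$, choose an edge $e$ of $C$ and put $Z=V(C)\setminus e$. Some copy of $C_{2\ell}$ through $e$ avoids $Z$. Replacing $e$ by the rest of this copy lengthens $C$ by $2\ell-2$. Repeating this step produces a cycle of length exactly $2k$, a contradiction.

Applying the claim repeatedly, we order the edges of $G$ as $e_1,e_2,\dots$ and find sets $Z_i$, disjoint from $e_i$ and of size at most $2k$, such that every copy of $C_{2\ell}$ whose first edge in this order is $e_i$ meets $Z_i$. Let $R$ contain each vertex independently with probability $1/(2k)$, and keep the edge $e_i$ if $e_i\subseteq R$ and $Z_i\cap R=\emptyset$.

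A cycle formed by kept edges has all its vertices in $R$, and so avoids the set $Z_i$ of its first edge. Hence the kept edges form a $C_{2\ell}$-free graph. Each edge is kept with probability at least
\[\frac1{4k^2}\left(1-\frac1{2k}\right)^{2k}\geq\frac1{16k^2}.\]
Thus $(\ast)$ holds with $c=1/(16k^2)$.\qed

\section{Applications to subgraphs of large girth}
\label{sec:applications}
Verstra\"ete's conjecture was aimed at removing all short cycles at once. Theorem~\ref{thm:main} determines how far this can be done.

\begin{corollary}
\label{cor:girth}
Let $2\leq g\leq k$ be integers. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item There is a constant $c>0$ such that every $C_{2k}$-free bipartite graph $G$ has a subgraph of girth greater than $2g$ with at least $c\,e(G)$ edges.
\item $\mathrm{lcm}(1,2,\dots,g-1)$ divides $k-1$.
\end{enumerate}
In particular, for $g=k$, statement~{\rm(i)} holds only when $k\in\{2,3\}$.
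\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
If~(ii) holds, apply Theorem~\ref{thm:main} successively for each $\ell\in\{2,\dots,g\}$ with $\ell<k$. If~(ii) fails, then $\ell-1$ does not divide $k-1$ for some $2\leq\ell\leq g$. Necessarily $\ell<k$, and Theorem~\ref{thm:main} shows that~(i) fails. Finally, $k-2$ does not divide $k-1$ when $k\geq4$.
\end{proof}

The first counterexample in~\cite{CMP26} has logarithmic average degree, and the second was designed to show that sparseness is not the reason for the failure. One more round of block-packing gives polynomial average degree for every failing pair.

\begin{corollary}
\label{cor:dense}
Let $2\leq\ell<k$, where $\ell-1$ does not divide $k-1$, and let $0<\eps<1$. For all large $n$, there is a $C_{2k}$-free bipartite graph $G$ with $n$ vertices and $\Omega_{k,\ell,\eps}(n^{1+1/(2k-1)})$ edges in which every subgraph with at least $\eps\,e(G)$ edges contains $C_{2\ell}$.
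\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $G_0$ be given by Theorem~\ref{thm:construction} with parameters $\ell$, $2k$, and $\eps/2$, and let $r=|V(G_0)|$. Select each $r$-subset of $[n]$ independently with probability $p=\gamma n^{1-r+1/(2k-1)}$, where $\gamma>0$ is a small constant. The expected number of selected sets is $(\gamma/r!+o(1))n^{2k/(2k-1)}$. In the incidence graph of vertices and selected sets, the expected number of cycles of length $2s$ is
\[O(n^{s(r-1)}p^s)=O(\gamma^sn^{s/(2k-1)}).\]
Deleting one set from each such cycle with $2\leq s\leq2k$ leaves, for some outcome, $\Omega(n^{2k/(2k-1)})$ sets whose incidence graph has girth greater than $4k$.

Place a copy of $G_0$ on each remaining set, and let $G_1$ be the union of these edge-disjoint copies. A copy of $C_{2k}$ not contained in a single copy of $G_0$ would give a reduced closed walk of length at most $4k$ in the incidence graph. Hence $G_1$ is $C_{2k}$-free. By averaging over the copies, every subgraph of $G_1$ with at least $\frac\eps2e(G_1)$ edges contains $C_{2\ell}$. It remains to take a spanning bipartite subgraph $G$ of $G_1$ with at least half of its edges.
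\end{proof}

These graphs are not extremal for $C_{2k}$, so our results do not refute~\eqref{eq:compactness}. What Corollary~\ref{cor:girth} shows is that, for every $k\geq4$, the bound~\eqref{eq:compactness} cannot be proved by passing to a subgraph of an arbitrary $C_{2k}$-free graph.

\end{document}
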